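\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\P{{\mathbf P}}
\def\O{{\mathcal O}}
\def\ch{{\rm ch}}
\def\Lie{{\rm Lie}}

\begin{document}

\begin{center}
{\Large \bf Multiple fibers of abelian fibrations over projective space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
For every $n$ we construct simply connected Calabi--Yau manifolds of
dimension $2n+1$ having an abelian fibration over $\P^n$ with
multiple fibers in codimension one. We show that no other dimension
is possible for a simply connected projective manifold with trivial
canonical bundle, provided that the general multiple fibers have
unipotent rank at most one.
\end{abstract}

\section{Introduction}

All varieties are defined over $\C$. Let $X$ be a simply connected
projective manifold with trivial canonical bundle. We call $X$
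{\it Calabi--Yau} if moreover $H^i(X,\O_X)=0$ for $0<i<\dim X$. An
{\it abelian fibration} $f:X\to\P^n$, $n\ge1$, is a surjective
morphism whose general fiber $F$ is an abelian variety of dimension
$r\ge1$. It need not be flat. A prime divisor $D\subset\P^n$ is
{\it multiple} if $f^*D=mE$ for an effective divisor $E$ and an
integer $m\ge2$. The largest such $m$ is its {\it multiplicity}.

An elliptic K3 surface has no multiple fiber. Two extensions of this
fact to fibrations over $\P^n$ were found recently. A Lagrangian
fibration of a hyperk\"ahler manifold has no multiple divisor
([Ki1], [KOS], [KV]). For $n\ge2$, neither has a fibration of $X$ by
elliptic curves, K3 surfaces or Calabi--Yau manifolds
([KOS, Theorem 1.3]). These theorems leave open the case of a
Calabi--Yau manifold fibered by abelian varieties of dimension
$r\ge2$. Can such a fibration have a multiple divisor when $n\ge2$,
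and in which dimensions? We show that it can, for every $n$, and we
determine the dimension under a local hypothesis.

To state the hypothesis, let $D$ be any prime divisor, and restrict
$f$ to a small disk around a point of $D$ in a general line. Let
$\mu(D)$ be the greatest common divisor of the multiplicities of the
components of the central fiber. The multiplicity of a multiple
divisor divides $\mu(D)$, and the two agree when $f$ is flat. Let
$2u(D)$ be the number of eigenvalues different from $1$ of the local
monodromy on $H^1(F,\C)$. The integer $u(D)$ is the
{\it unipotent rank} of the N\'eron model along $D$. Consider the
condition
$$
u(D)\le1\ \mbox{ for every prime divisor $D$ with $\mu(D)>1$.}
\eqno{\rm (U)}
$$
It is weaker than $\delta$-regularity in the sense of [Ng], and it
is automatic for $r\le2$ (Proposition 3.2).

\medskip
{\bf Theorem 1.1 (Main Theorem)} {\it Let $f:X\to\P^n$ be an abelian
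fibration satisfying {\rm (U)}, with a multiple divisor of
multiplicity $m$. Then

(i) $X$ is Calabi--Yau and $\dim X=2n+1$;

(ii) $R^1f_*\O_X\cong\O(-1)^{\oplus(n+1)}$;

(iii) $m\le6$.

Conversely, such a fibration exists for each $n\ge1$ and each
$m\in\{2,3,4,6\}$.}

\medskip
In particular, a fibration of $X$ by abelian surfaces over $\P^n$,
$n\ge2$, never has a multiple divisor. No assumption is made on the
singularities of the multiple divisor. When it is smooth, the lower
bound for the dimension holds without (U).

\medskip
{\bf Theorem 1.2} {\it Let $f:X\to\P^n$ be an abelian fibration with
a smooth multiple divisor $D$ of multiplicity $\mu(D)$, and assume
that $\mu(D')=1$ for all other prime divisors $D'$. Then
$\dim X\ge2n+1$.}

\medskip
Two points are not decided here: whether (U) can be dropped from
Theorem 1.1 when $r\ge3$, and whether $m=5$ occurs when $n\ge2$.

\medskip
The closest earlier work is that of Kim, Oguiso and Shinder [KOS].
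We use their splitting theorem for direct images. The use of
integrality of Hilbert polynomials in this problem is also theirs, as
is the count of line bundles at the end of Section 5. Their arguments
rely on the Riemann--Roch formula of a hyperk\"ahler manifold, or on
the vanishing of the intermediate direct images. Neither is available
here. Instead we show that the direct images of $\O_X$ and of
$\O_X(E)$ form two exterior algebras, and compare the degrees of
their generators. The bound (iii) is local. For Lagrangian fibrations
it is due to Hwang and Oguiso [HO], and we use their \'etale cyclic
cover in Section 3; see also [Ki2] for the classification of singular
fibers. Over $\P^1$, Calabi--Yau threefolds with a double fiber were
constructed by Borisov and Nuer [BN], with K3 surfaces as fibers. Our
examples are fiber products of genus one fibrations, in the tradition
of Schoen [Sc].

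\section{Results of [KOS] and two complements}

In this section $f:X\to\P^n$ is an abelian fibration and $D$ is a
multiple divisor of degree $d$, with $f^*D=mE$. The following is
contained in [KOS, Proposition 2.1 and Theorem 2.5]. It rests on
Koll\'ar's theorems [Ko].

\medskip
{\bf Proposition 2.1} {\it The integers $d$ and $m$ are coprime.
There is a line bundle $L$ on $X$ with $L^m\cong f^*\O(1)$ and
$L^d\cong\O_X(E)$. For all $i$ and $j$, the sheaf $R^if_*L^j$ is
locally free of rank ${r\choose i}$, and
$$
R^{r-i}f_*L^{-j}\cong(R^if_*L^j)^\vee\otimes\O(-n-1).
$$
If $0<j<m$, then $R^if_*L^j$ is a direct sum of line bundles with
degrees in $[-n,0]$.}

\medskip
{\bf Proposition 2.2} {\it $X$ is Calabi--Yau.}

\medskip
{\it Proof}. By the decomposition theorem [Be], $X$ is a product of
Calabi--Yau and irreducible hyperk\"ahler manifolds $X_k$. The bundle
$f^*\O(1)$ is an exterior product of globally generated line bundles
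on the factors. Hence $f$ is a product of fibrations $X_k\to B_k$.
Since $\P^n$ is not a product, all $B_k$ but one are points. If $B_k$
is a point, then $X_k$ embeds in $F$, which is impossible for a simply
connected manifold of positive dimension. So there is only one factor.
If it were hyperk\"ahler, then $f$ would be Lagrangian by [Ma], and
would have no multiple divisor by [KOS, Theorem 1.1]. $\Box$

\medskip
{\bf Proposition 2.3} {\it We have $R^rf_*\O_X\cong\O(-n-1)$. For
$0<i<r$, the sheaf $R^if_*\O_X$ is a direct sum of line bundles with
degrees in $[-n,-1]$.}

\medskip
{\it Proof}. The first statement is the duality in Proposition 2.1.
Put $R^i=R^if_*\O_X\cong R^if_*\omega_X$. By Koll\'ar's vanishing
theorem [Ko, I, Theorem 2.1], $H^p(R^i(k))=0$ for $p>0$ and $k>0$. By
duality, $H^p(R^i(k))=0$ for $p<n$ and $k<0$. The Leray spectral
sequence of $\omega_X$ degenerates by [Ko, II, Theorem 3.1]. Thus
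Proposition 2.2 gives $H^p(R^i)=0$ for all $p$ when $0<i<r$. By
Horrocks' criterion $R^i$ splits. The vanishing of $H^0(R^i)$ and
$H^n(R^i)$ gives the range of the degrees. $\Box$

\section{Direct images over a disk}

Let $h:Z\to\Delta$ be the restriction, to a small disk with
coordinate $t$, of a projective morphism from a smooth variety to a
smooth curve. Assume that $\omega_Z$ is trivial and that the fibers
over $\Delta^*=\Delta\setminus\{0\}$ are abelian varieties of
dimension $r$. Define $\mu$ and $u$ as in the introduction. Fix a
divisor $m\ge1$ of $\mu$ and write $h^{-1}(0)=mE$.

Over $\Delta^*$, the cup product identifies $H^i:=R^ih_*\O_Z$ with
$\bigwedge^iH^1$. Given sections $e_1,\ldots,e_r$ of $H^1$, numbers
$\beta_1,\ldots,\beta_r$ and a subset $I\subset\{1,\ldots,r\}$, we
write $e_I=\bigwedge_{k\in I}e_k$ and $\beta_I=\sum_{k\in I}\beta_k$.

\medskip
{\bf Proposition 3.1} {\it There are a basis $e_1,\ldots,e_r$ of
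$R^1h_*\O_Z$ and rational numbers $\beta_k\in[0,1)$ with the
following properties. The eigenvalues of the monodromy are
$\exp(\pm2\pi\sqrt{-1}\beta_k)$. For $0\le j<m$, the sheaf
$R^ih_*\O_Z(jE)$ is free with basis
$$
t^{-\lfloor\beta_I+j/m\rfloor}\,e_I,\qquad |I|=i.
$$}

{\it Proof}. Choose a multiple $N$ of $m$ such that the monodromy
becomes unipotent after the base change $t=w^N$. Over the $w$-disk,
let $\hat H^i$ be the extension of $H^i={\rm Gr}_F^0$ given by
Deligne's canonical extension. As the monodromy is unipotent,
$\hat H^i=\bigwedge^i\hat H^1$. For a meromorphic section $\sigma$ of
$\hat H^i$, put $v(\sigma)={\rm ord}_w(\sigma)/N$. By
[Ko, II, Theorem 2.6], $R^ih_*\O_Z$ is the lower canonical extension
of $H^i$. In other words, it is the sheaf of Galois invariant sections
with $v\ge0$.

Take a basis $\hat e_k$ of $\hat H^1$ consisting of eigenvectors for
the Galois group. Let $\beta_k\in[0,1)$ be such that
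$e_k=w^{N\beta_k}\hat e_k$ is invariant. The Galois group acts on the
central fiber of the canonical extension through the semisimple part
of the monodromy, and ${\rm Gr}_F^1$ is dual to ${\rm Gr}_F^0$. This
gives the statement on eigenvalues. Since the $\hat e_I$ form a basis
of $\hat H^i$,
$$
v\Big(\sum_I c_I(t)e_I\Big)=\min_I\,({\rm ord}_t\,c_I+\beta_I).
\eqno(1)
$$

Let $Z'$ be the normalization of the base change of $Z$ by $t=s^m$.
It is \'etale over $Z$ (cf. [HO, Proposition 3.1]), and the direct
image of $\O_{Z'}$ is $\bigoplus_{j=0}^{m-1}s^j\O_Z(jE)$. Apply
Koll\'ar's theorem to $Z'$ over the $s$-disk and take eigensheaves. We
find that $R^ih_*\O_Z(jE)$ consists of the invariant sections $\sigma$
with $v(s^j\sigma)\ge0$, that is, with $v(\sigma)\ge-j/m$. Now (1)
gives the basis. $\Box$

\medskip
Thus $u$ is the number of nonzero $\beta_k$. Put
$\beta=\beta_1+\cdots+\beta_r$.

\medskip
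{\bf Proposition 3.2} {\it (i) If $\mu=1$, then $\beta<1$.

(ii) If $\mu>1$, then $u\le r-1$.

(iii) If $m>1$, then
$\lfloor\beta+1/m\rfloor=\lfloor\beta\rfloor+1$.}

\medskip
{\it Proof}. Over $K=\C((t))$, the generic fiber $Z_K$ is a torsor
under an abelian variety $A$.

(i) A component of multiplicity $k$ of the central fiber gives a
closed point of degree $k$ on $Z_K$. So the class of $Z_K$ in
$H^1(K,A)$ is killed by $\mu=1$, and $Z_K\cong A$. Since $Z$ is
regular, the smooth locus of $h$ is a weak N\'eron model of $A$. A
generator $\omega$ of $\omega_{Z/\Delta}$ has order zero along every
component of the special fiber of this weak model. The N\'eron model
${\mathcal A}$ contains dense open subsets of the components along
which the order of $\omega$ is minimal ([BLR, Sections 4.3 and 4.4]).
Hence $\omega$ generates $\det\Lie({\mathcal A})^\vee$.

By [Ed, Theorem 4.2], $\Lie({\mathcal A})$ is the Galois invariant
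part of the Lie algebra of the semiabelian model over $\C[[w]]$.
Isogenies are \'etale in characteristic zero, so a polarization
identifies the latter Lie algebra with $\hat H^1$. Thus it identifies
$\Lie({\mathcal A})$ with the span of $e_1,\ldots,e_r$. Under this
identification, the evaluation of $\omega$ on $\det\Lie(A)$ becomes a
nonzero constant multiple of the Serre duality pairing with $\omega$.
Therefore $e_1\wedge\cdots\wedge e_r$ generates
$R^rh_*\O_Z=(h_*\omega_{Z/\Delta})^\vee$. By Proposition 3.1,
$\lfloor\beta\rfloor=0$.

(ii) There is no section, so $H^1(K,A)\neq0$. This group is the group
of coinvariants of the monodromy on
$A(\overline K)_{\rm tors}=H_1(F,\Q/\Z)$. Hence $1$ is an eigenvalue,
and some $\beta_k$ vanishes.

(iii) By duality and the triviality of $\omega_Z$, the map
$R^rh_*\O_Z\to R^rh_*\O_Z(E)$ is dual to the inclusion
$h_*\O_Z(-E)=t\O_\Delta\subset\O_\Delta$. Its cokernel has length
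one. Compare with Proposition 3.1. $\Box$

\medskip
{\bf Proposition 3.3} {\it (i) If $\mu=1$ or $u\le1$, then
$R^ih_*\O_Z=\bigwedge^iR^1h_*\O_Z$ for all $i$.

(ii) If $m>1$ and $u\le1$, then $m\le6$ and
$R^ih_*\O_Z(E)=\bigwedge^iR^1h_*\O_Z(E)$ for all $i$.

The equalities hold as extensions of $\bigwedge^iH^1$ to $\Delta$.}

\medskip
{\it Proof}. In both cases of (i) we have $\beta_I<1$ for all $I$, so
Proposition 3.1 applies directly.

In (ii) we may assume that $\beta_2=\cdots=\beta_r=0$. Then
$1-1/m\le\beta_1<1$ by Proposition 3.2 (iii). The root of unity
$\exp(2\pi\sqrt{-1}\beta_1)$ has degree at most $2$ over $\Q$. Hence
$\beta_1\le5/6$ and $m\le6$. For $j=1$, the basis in Proposition 3.1
consists of the $t^{-1}e_I$ with $1\in I$ and the $e_I$ with
$1\notin I$. These are the exterior products of
$t^{-1}e_1,e_2,\ldots,e_r$. $\Box$

\section{The case of unipotent rank one}

In this section we prove (i)--(iii) of Theorem 1.1. We keep the
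notation of Section 2 and assume (U). Put
$$
V=R^1f_*\O_X,\qquad V'=R^1f_*\O_X(E).
$$

{\bf Proposition 4.1} {\it We have $m\le6$, and for all $i$,
$$
R^if_*\O_X\cong{\textstyle\bigwedge^i}V,\qquad
R^if_*\O_X(E)\cong{\textstyle\bigwedge^i}V'.
$$}

{\it Proof}. All these sheaves are locally free, and the cup product
gives the isomorphisms over the locus where $f$ is smooth. By Hartogs'
theorem, it suffices to check that these isomorphisms and their
inverses have no poles on a general line. The preimage of a general
line is smooth, and its canonical bundle is pulled back from the line.
As all direct images are locally free, they commute with restriction
to it. At the points of $D$, apply both parts of Proposition 3.3. At
the other points $V=V'$, and Proposition 3.3 (i) applies by (U).
$\Box$

\medskip
{\bf Proposition 4.2} {\it We can write $V=\bigoplus_{k=1}^r\O(-a_k)$
and $V'=\bigoplus_{k=1}^r\O(-b_k)$, where
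$$
a_k\ge1,\qquad \sum a_k=n+1,\qquad \sum b_k=n+1-d,\qquad
\sum|b_k|\le n.
\eqno(2)
$$
In $H^*(\P^n,\Q)=\Q[H]/(H^{n+1})$ we have
$$
\prod_{k=1}^r(1-e^{-b_kH})=e^{dH/m}\prod_{k=1}^r(1-e^{-a_kH}).
\eqno(3)
$$}

{\it Proof}. The statements on $V$ follow from Propositions 2.3
and 4.1. Write $d=qm+j$ with $0<j<m$. Then
$R^if_*\O_X(E)=(R^if_*L^j)(q)$. By Proposition 2.1, every
$\bigwedge^iV'$ is a sum of line bundles with degrees in $[q-n,q]$. So
all the sums $\sum_{k\in I}b_k$ lie in one interval of length $n$. The
largest and the smallest of them differ by $\sum|b_k|$, which gives
the last inequality.

Since $f_*\O_X(-E)=\O(-D)$, duality gives $\det V'=\O(d-n-1)$.
Finally $c_1(\O_X(E))=\frac dmf^*H$. By the
Grothendieck--Riemann--Roch theorem and the projection formula,
$$
\ch(Rf_*\O_X(E))=e^{dH/m}\,\ch(Rf_*\O_X).
$$
By Proposition 4.1 this is (3). $\Box$

\medskip
{\bf Proposition 4.3} {\it We have $r=n+1$ and
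$a_1=\cdots=a_r=1$.}

\medskip
{\it Proof}. By (2), it suffices to exclude $r\le n$. Assume that
$\nu:=n-r\ge0$. The terms of degree $r$ in (3) give
$$
c:=\prod a_k=\prod b_k>0.
$$
The polynomial
$$
\chi(X,L^s)=\int_{\P^n}e^{sH/m}\prod_k(1-e^{-a_kH})\,{\rm td}(\P^n)
$$
takes integer values for $s\in\Z$. Its leading term is
$c\,(s/m)^\nu/\nu!$. Hence $m^\nu$ divides $c$. On the other hand,
$x\le2^{x-1}$ for every positive integer $x$, with equality only for
$x=1,2$. Using (2), we obtain
$$
2^\nu\le m^\nu\le c=\prod|b_k|\le2^{\sum|b_k|-r}\le2^\nu.
$$
So equality holds throughout. Exactly $\nu$ of the $|b_k|$ are equal
to $2$, and the others are equal to $1$.

Since $c=2^\nu$, we can write $a_k=2^{\alpha_k}$ with
$\sum\alpha_k=\nu$. By (2),
$$
\sum_k(2^{\alpha_k}-1-\alpha_k)=(n+1)-r-\nu=1.
$$
The summand is $0$ for $\alpha_k\le1$, is $1$ for $\alpha_k=2$, and is
at least $4$ otherwise. Thus one $a_k$ is equal to $4$, exactly
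$\nu-2$ are equal to $2$, and the others are equal to $1$. In
particular $\nu\ge2$, and therefore $m=2$.

As $\sum a_k-\sum b_k=d$, equation (3) now reads
$$
\prod_k\sinh(b_kH/2)=\prod_k\sinh(a_kH/2).
$$
Since $r+2\le n$, we may compare the terms of degree $r+2$. We get
$\sum b_k^2=\sum a_k^2$. But
$$
\sum(b_k^2-1)=3\nu,\qquad \sum(a_k^2-1)=15+3(\nu-2)=3\nu+9,
$$
a contradiction. $\Box$

\medskip
Statements (i)--(iii) of Theorem 1.1 follow from Propositions 2.2, 4.1
and 4.3. The converse is proved in Section 6.

\section{The case of a smooth multiple divisor}

We now assume the hypotheses of Theorem 1.2 in place of (U). Thus $D$
is smooth and $m=\mu(D)$.

\medskip
{\bf Proposition 5.1} {\it We have
$\ch(Rf_*\O_X)=\chi(\O_X)H^n$.}

\medskip
{\it Proof}. Let ${\mathcal B}$ be the $m$-th root stack of $\P^n$
along $D$. Its charts are the smooth varieties $U'=\{s^m=t\}$, where
$t$ is an equation of $D$ on an affine open set $U\subset\P^n$. Let
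$f':X'\to U'$ be the normalized base change of $f$. Then $X'$ is
\'etale over $f^{-1}(U)$, and $f'$ has $\mu=1$ along every prime
divisor.

As an $\O_U$-module, $R^if'_*\O_{X'}$ is
$\bigoplus_{j=0}^{m-1}R^if_*\O_X(jE)$, which is locally free. So it
is a maximal Cohen--Macaulay module, and hence locally free on $U'$.
As in the proof of Proposition 4.1, Proposition 3.3 (i) shows that it
is the $i$-th exterior power of $R^1f'_*\O_{X'}$. The latter sheaves
glue to a vector bundle on ${\mathcal B}$. Let $W$ be its restriction
to the divisor ${\mathcal D}=\{s=0\}$.

The stack ${\mathcal D}$ is a gerbe over $D$ with cyclic stabilizer of
order $m$, and has the same rational cohomology as $D$. Decompose
$W=\bigoplus_{j\in\Z/m}W_j$ by characters of the stabilizer, numbered
so that $\O(-{\mathcal D})|_{\mathcal D}$ has weight $1$. Let
$\gamma_j\in H^*(D,\Q)$ be the Chern character of the part of weight
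$j$ of $\lambda_{-1}W=\sum(-1)^i\bigwedge^iW$.

The maps $R^if_*\O_X((j-1)E)\to R^if_*\O_X(jE)$ are injective. Hence
$R^if_*\O_E(jE)$ is their cokernel, which is the part of weight $0$ of
$\bigwedge^iW\otimes\O(j{\mathcal D})$. Thus, on $D$,
$$
\ch(Rf_*\O_E(jE))=e^{jdH/m}\gamma_j.
$$
By the Riemann--Roch theorem for the proper map $E\to D$
([Fu, Theorem 18.3]) and the projection formula, the left side is
also $e^{jdH/m}\ch(Rf_*\O_E)$. Therefore all $\gamma_j$ are equal.

Let $\zeta$ be a primitive $m$-th root of unity, and let $x_{j,k}$ be
the Chern roots of $W_j$. In $H^*(D,\C)$ we get
$$
0=\sum_j\zeta^j\gamma_j
=\ch(\lambda_{-1}W_0)\prod_{j\neq0}\prod_k(1-\zeta^je^{x_{j,k}}).
$$
The double product is invertible, so $\ch(\lambda_{-1}W_0)=0$. Since
$\lambda_{-1}$ is multiplicative, $m\gamma_0=\ch(\lambda_{-1}W)=0$.
Pushing forward to $\P^n$, we obtain
$(1-e^{-dH/m})\,\ch(Rf_*\O_X)=0$. Hence $\ch(Rf_*\O_X)$ is a multiple
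of $H^n$, and the coefficient is its Euler characteristic. $\Box$

\medskip
{\it Proof of Theorem 1.2}. Write $K_0(\P^n)=\Z[\xi]/(1-\xi)^{n+1}$
with $\xi=[\O(-1)]$. As in [KOS, Section 3], we consider the sum of
the absolute values of the coefficients of a polynomial in $\xi$.

If $\dim X$ is even, then $\chi(\O_X)=2$. Proposition 5.1 gives
$\ch(Rf_*L)=2H^n$, so $[Rf_*L]=2(1-\xi)^n$. By Proposition 2.1, this
class is a signed sum of $2^r$ elements of the basis
$1,\xi,\ldots,\xi^n$. Hence $2^r\ge2^{n+1}$.

If $\dim X$ is odd, then $\chi(\O_X)=0$ and $[Rf_*\O_X]=0$. By
Proposition 2.3, this class is represented by a signed sum of $2^r$
monomials, forming a polynomial of degree $n+1$ with constant term
$1$. That polynomial must be $(1-\xi)^{n+1}$. Again $2^r\ge2^{n+1}$.
$\Box$

\section{Examples in every dimension $2n+1$}

Fix $n\ge1$ and $m\in\{2,3,4,6\}$. Let $t_1,\ldots,t_n$ be affine
coordinates on $\P^n$, and let $D$ be the hyperplane at infinity. We
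first construct a rational manifold for which $D$ is multiple. The
examples will be elliptic fibrations over it.

\medskip
{\bf Proposition 6.1} {\it There are a rational projective manifold
$Y$ of dimension $2n$, a morphism $g:Y\to\P^n$ whose general fiber is
a product of $n$ curves of genus one, and a reduced divisor $E_Y$ on
$Y$, such that
$$
g^*D=mE_Y,\qquad K_Y\sim-E_Y.
$$}

{\it Proof}. Let $S\to\P^1$ be a Halphen surface of index $m$ whose
unique multiple fiber $mC$ lies over $\infty$, with $C$ smooth. It is
the blow-up of $\P^2$ at nine points of a smooth cubic, chosen so that
the normal bundle of the proper transform $C$ has order $m$ (see
[CD, Section 2]). There is a $2$-form $\eta$ on $S$ with divisor $-C$.
Near $\infty$, the normalized base change $S'$ of $S$ by $s^m=1/t$ is
\'etale over $S$ and smooth over the $s$-disk.

Let $B$ be obtained from $\P^n$ by blowing up the coordinate subspaces
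contained in $D$, in the order of increasing dimension. This is the
stellahedral toric variety. Up to permutations of the indices, it is
covered by affine spaces, one for each $0\le k\le n$, with coordinates
$u_1,\ldots,u_k,t_{k+1},\ldots,t_n$, where
$$
1/t_i=u_iu_{i+1}\cdots u_k\qquad(1\le i\le k).
$$
So the $t_i$ define a birational morphism $B\to(\P^1)^n$. In this
chart the pull-back of $D$ is defined by $u_1\cdots u_k$.

Let $Y$ be the normalization of $B\times_{(\P^1)^n}S^n$, and let $g$
be the composition $Y\to B\to\P^n$. The fiber product is flat over $B$
with integral generic fiber. Thus $Y$ is a projective variety
birational to $S^n$, and so it is rational.

Every point of $B$ lies in a chart in which either $k=0$ or $u_k$
vanishes at that point. There $t_1=\cdots=t_k=\infty$. Replacing the
first $k$ factors $S$ by $S'$ gives an \'etale cover $Y'$ of the part
of $Y$ over a neighborhood of the point. The normalization of
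$\{s_i^m=u_i\cdots u_k,\ 1\le i\le k\}$ is smooth, with coordinates
$v_1,\ldots,v_k$ satisfying
$$
v_i^m=u_i,\qquad s_i=v_iv_{i+1}\cdots v_k.
$$
Hence $Y'$ is the product of an open subset of $S^{n-k}$ with the
pull-back of the smooth family $(S')^k$ to the $v$-space. It follows
that $Y$ is smooth, and that $g^*D=mE_Y$ for a reduced divisor $E_Y$,
defined on $Y'$ by $v_1\cdots v_k$.

On $S'$, the form $\eta$ is $ds/s$ times a generator of the relative
canonical bundle. Since $\bigwedge_i ds_i/s_i=\bigwedge_i dv_i/v_i$,
the exterior product of the $n$ copies of $\eta$ has divisor $-E_Y$
on $Y$. $\Box$

\medskip
{\bf Example 6.2 (Multiplicities $2,3,4,6$)}

Put $M=\O_Y(E_Y)\cong\omega_Y^{-1}$, so that $M^m\cong g^*\O(1)$. We
define an elliptic fibration $p:X\to Y$ with a section, using a
Weierstrass equation with fundamental line bundle $M$.

If $m\in\{2,3,6\}$, let $G\in H^0(Y,M^6)$ be the pull-back of a
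general form of degree $6/m$ on $\P^n$. Let $X$ be given by
$$
y^2=x^3+G.
$$
The divisor $\{G=0\}$ is smooth by Bertini's theorem, so $X$ is
smooth.

If $m=4$, let $G\in H^0(Y,M^4)$ be the pull-back of a general linear
form, and consider
$$
y^2=x^3+Gx.
$$
This variety is singular only along $x=y=G=0$, where it is locally the
product of an $A_1$ surface singularity and a manifold. Let $X$ be its
blow-up along this locus, which is a crepant resolution.

In all cases $X$ is a projective manifold of dimension $2n+1$, and
$$
\omega_X\cong p^*(\omega_Y\otimes M)\cong\O_X,\qquad
R^1p_*\O_X\cong M^{-1}\cong\omega_Y.
$$
Since $Y$ is rational, the Leray spectral sequence gives
$H^i(X,\O_X)=0$ for $0<i<2n+1$.

Next we check that $X$ is simply connected. Over $U=Y\setminus\{G=0\}$,
the map $p$ is a fiber bundle with a section. The group
$\pi_1(p^{-1}(U))$ surjects onto $\pi_1(X)$, and is generated by loops
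in the section and loops in a fiber. The former are trivial in $X$,
because the section extends over the simply connected manifold $Y$.
The latter are trivial because the fibers over $\{G=0\}$ are of
Kodaira type $II$ or $III$, and so are simply connected.

Let $f=g\circ p$. The Weierstrass equation is pulled back from
$\P^n\setminus D$ over the complement of $E_Y$. So the general fiber
of $f$ is a product of $n+1$ curves of genus one. The map $p$ is smooth
over the generic points of $E_Y$. Hence $p^*E_Y$ is reduced, and
$$
f^*D=m\,p^*E_Y
$$
shows that $D$ has multiplicity $m$.

It remains to check (U). Along a prime divisor other than $D$, at most
one of the $n+1$ factors degenerates. Around $D$, the $n$ factors
coming from $S$ have trivial monodromy on $H^1$, because the Galois
group of $S'\to S$ acts freely on the smooth central fiber, hence by
translations. Thus $u\le1$ along every prime divisor. This proves the
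last assertion of Theorem 1.1.

\bigskip
{\bf References}

\medskip
[Be] Beauville, A.: Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere
classe de Chern est nulle. J. Differential Geom. {\bf 18} (1983)
755--782.

[BLR] Bosch, S., L\"utkebohmert, W., Raynaud, M.: {\it N\'eron
models}. Springer, Berlin, 1990.

[BN] Borisov, L., Nuer, H.: On $(2,4)$ complete intersection
threefolds that contain an Enriques surface. Math. Z. {\bf 284} (2016)
853--876.

[CD] Cantat, S., Dolgachev, I.: Rational surfaces with a large group
of automorphisms. J. Amer. Math. Soc. {\bf 25} (2012) 863--905.

[Ed] Edixhoven, B.: N\'eron models and tame ramification. Compositio
Math. {\bf 81} (1992) 291--306.

[Fu] Fulton, W.: {\it Intersection theory}. Second edition. Springer,
Berlin, 1998.

[HO] Hwang, J.-M., Oguiso, K.: Multiple fibers of holomorphic
Lagrangian fibrations. Commun. Contemp. Math. {\bf 13} (2011)
309--329.

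[Ki1] Kim, Y.-J.: Multiplicity of codimension 1 fibers in Lagrangian
fibrations. preprint, 2026, arXiv:2603.27283.

[Ki2] Kim, Y.-J.: Kodaira-type classification of singular fibers of
some minimal abelian fibrations. preprint, 2026, arXiv:2603.02347.

[Ko] Koll\'ar, J.: Higher direct images of dualizing sheaves I, II.
Ann. of Math. (2) {\bf 123} (1986) 11--42; {\bf 124} (1986) 171--202.

[KOS] Kim, Y.-J., Oguiso, K., Shinder, E.: Obstructions for
codimension one multiple fibers of Lagrangian and Calabi--Yau
fibrations. preprint, 2026, arXiv:2608.10102.

[KV] Kamenova, L., Verbitsky, M.: Lagrangian fibrations on
hyperk\"ahler manifolds have no multiple fibers in codimension one.
preprint, 2026, arXiv:2609.14804.

[Ma] Matsushita, D.: On fibre space structures of a projective
irreducible symplectic manifold. Topology {\bf 38} (1999) 79--83;
Addendum, {\bf 40} (2001) 431--432.

[Ng] Ng\^o, B. C.: Le lemme fondamental pour les alg\`ebres de Lie.
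Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 111} (2010) 1--169.

[Sc] Schoen, C.: On fiber products of rational elliptic surfaces with
section. Math. Z. {\bf 197} (1988) 177--199.

\end{document}
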